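# An inverse for the polar map of a semisimple symmetric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/H$ be a semisimple symmetric space of rank one and signature $(p,q)$. Geatti proved that the polar map embeds the maximal domain of the adapted complex structure into $G^{\mathbb C}/H^{\mathbb C}$, and that the image $D$ is exhausted by $q$-complete domains. We give a short proof by writing down the inverse of the polar map. The proof needs no classification and no description of the $G$-orbits, and it shows that $D$ itself is $q$-complete. The inversion formula holds in every rank, on a domain which in rank one is the maximal one.

## Introduction.

Let $G/H$ be a semisimple symmetric space, with symmetric algebra $\mathfrak g=\mathfrak h\oplus\mathfrak q$, and assume that $G^{\mathbb C}$ is simply connected. The tangent bundle of $G/H$ is related to the complexification by the polar map
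$$\phi\colon G\times_H\mathfrak q\longrightarrow G^{\mathbb C}/H^{\mathbb C},\qquad [g,X]\mapsto g\exp(iX)H^{\mathbb C}.$$
Let $\Omega$ be the connected component of the zero section in the regular set of $\phi$. One would like to know whether $\phi$ embeds $\Omega$, and how close $D=\phi(\Omega)$ is to being Stein. For a Riemannian space of non-compact type, $\phi|\Omega$ is an embedding and $D$ is a Stein domain, first considered by Akhiezer and Gindikin [AG].

The pseudo-Riemannian case was studied by Geatti, whose main theorem ([Ge2], Props. 5.4 and 5.5) is the following. *If $G/H$ has rank one and signature $(p,q)$, then $\phi$ is injective on $\Omega$, and $D$ is the increasing union of $q$-complete sublevel sets of the energy function.* Her proof of injectivity treats nilpotent, elliptic and hyperbolic elements separately. It uses Matsuki's theory of double cosets [Ma], a study of isotropy groups, three lemmas on lattices, and the classification in [OS]. Her proof of $q$-completeness combines the Levi forms of orbits computed in [Ge1] with a theorem of Eastwood and Vigna Suria [EVS].

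In this paper we prove the theorem without these tools. There is an explicit map $\eta\colon G^{\mathbb C}/H^{\mathbb C}\to G^{\mathbb C}$ such that
$$\eta(\phi[g,X])=\exp(4i\,Ad_gX).$$
On a simply connected group, the logarithm is single valued on a set just large enough to recover $Ad_gX$ from this formula. Then $[g,X]$ is recovered as well. The same formula controls the energy function near the boundary of $D$. This gives an explicit exhaustion of each sublevel set, and also of $D$ itself. The rank enters only through a statement about eigenvalues (Lemma 5.1).

The closest earlier argument is that of [Ge2], Prop. 6.2. There, fourth powers are used to prove injectivity when the eigenvalues of $ad_X$ satisfy $|\mathrm{Re}\,\lambda|<\pi/4$ (see also [NO], Appendix C). The map $\eta$ is a group-valued variant of a map of Matsuki [Ma]. Our starting point is that simple connectedness doubles this bound to $\pi/2$, which in rank one covers all of $\Omega$.

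The sections are arranged as follows. In section 1 we fix the notation and list the standard facts that we use. In section 2 we construct the logarithm, and in section 3 we invert the polar map. In section 4 we find the signature of the complex Hessian of the energy. In section 5 we prove the main theorem. Section 6, which is not needed for it, concerns higher rank.

## 1. Preliminaries.

The setting is that of [Ge2]. The group $G^{\mathbb C}$ is complex, semisimple and simply connected. It carries a conjugation $\sigma$, a holomorphic involution $\tau$ and a Cartan involution $\Theta$, which commute. Their fixed groups are $G$, $H^{\mathbb C}$ and the compact real form $U$. Set
$$H=G\cap H^{\mathbb C},\qquad M=G^{\mathbb C}/H^{\mathbb C},\qquad o=eH^{\mathbb C}.$$
Let $\mathfrak g=\mathfrak h\oplus\mathfrak q=\mathfrak k\oplus\mathfrak p$ be the decompositions under $\tau$ and $\Theta$, and let $B$ be the Killing form of $\mathfrak g^{\mathbb C}$. On $\mathfrak q$ it has signature $(p,q)=(\dim\mathfrak q\cap\mathfrak p,\ \dim\mathfrak q\cap\mathfrak k)$, and $\dim_{\mathbb C}M=p+q$.

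As in [Ge2], (2.7), define
$$\Omega=G\times_H\omega,\qquad \omega=\{X\in\mathfrak q\ :\ |\lambda|<\pi/2\ \text{ for all real }\lambda\in spec(ad_X)\}.$$
Remark 5.4 shows that in rank one this agrees with the description in the introduction. For $Z\in\mathfrak g^{\mathbb C}$, put
$$\rho(Z)=\max\{|\mathrm{Re}\,\lambda|\ :\ \lambda\in spec(ad_Z)\}.$$
The function $\rho$ is continuous and $Ad$-invariant. It defines open sets
$$W=\{Z\in\mathfrak g^{\mathbb C}\ :\ \rho(Z)<\pi/2\},\qquad \Omega_*=G\times_H(\mathfrak q\cap W)\subset\Omega .$$

We call an $n$-dimensional complex manifold *$q$-complete* if it has a smooth exhaustion function whose complex Hessian has at least $n-q$ positive eigenvalues at every point.

Besides the formula for the differential of $\exp$, we use the following standard facts.

**(a)** Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak g^{\mathbb C}$. Since $G^{\mathbb C}$ is simply connected, the lattice $\{Y\in\mathfrak t:\exp 2\pi iY=e\}$ is generated by the coroots $h_\alpha$, where $\alpha(h_\alpha)=2$. The coroots form a root system. Hence, if $\alpha(h_\beta)<0$, then $h_\alpha+h_\beta$ is a coroot or zero ([Bo], [Kn]).

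**(b)** Let $TN$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $N$. Every element of $\mathfrak g^{\mathbb C}$ is conjugate into $\mathfrak t\oplus\mathfrak n$. Since $G^{\mathbb C}=UTN$, the conjugating element can be chosen in $U$ ([Bo], [Kn]).

**(c)** The semisimple part of an element of $\mathfrak q^{\mathbb C}$ lies in a Cartan subspace of $\mathfrak q^{\mathbb C}$, and all such subspaces are $H^{\mathbb C}$-conjugate [KR]. Their dimension is the rank of $G/H$.

**(d)** Since $H^{\mathbb C}$ is reductive, $M$ is Stein [Mt]. We fix a smooth strictly plurisubharmonic exhaustion $\psi\colon M\to[0,\infty[$.

## 2. A logarithm on $G^{\mathbb C}$.

Define $\epsilon(Z)=\exp(4iZ)$ and $V=\epsilon(W)$. The set $V$ is invariant under conjugation.

We claim no novelty for the two lemmas of this section. For compact groups, the first one says that the cut locus is the first conjugate locus [Cr]. Injectivity domains of $\exp$ are studied in [LT], and similar charts on complex groups occur in [LN] and [ACE]. The proof below joins the usual commutation argument (cf. [NO], Appendix C.4) to the classical fact that a non-zero minuscule coweight lies outside the coroot lattice.

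**Lemma 2.1.** *The set $V$ is open, and $\epsilon\colon W\to V$ is biholomorphic.*

**Proof.** Up to a left translation, the differential of $\exp$ at $4iZ$ is $f(ad_{4iZ})$, where $f(\zeta)=(1-e^{-\zeta})/\zeta$. For $Z\in W$ it is invertible, because $f$ has no zeros in the strip $|\mathrm{Im}\,\zeta|<2\pi$. It remains to prove injectivity.

Let $\epsilon(Z)=\epsilon(Z')$, with $Z,Z'\in W$. The operator
$$1-Ad_{\epsilon(Z)}^{-1}=f(ad_{4iZ})\circ ad_{4iZ}$$
annihilates $Z'$, so $[Z,Z']=0$. Therefore $Y=\frac2\pi(Z-Z')$ satisfies
$$\exp 2\pi iY=e,\qquad \rho(Y)\le\tfrac2\pi\big(\rho(Z)+\rho(Z')\big)<2 .$$
The first relation forces $ad_Y$ to be semisimple, so $Y$ lies in a Cartan subalgebra. By (a) we can write $Y=h_{\alpha_1}+\dots+h_{\alpha_k}$, with repetitions allowed and $k$ minimal. Suppose that $k\ge1$. Then $\alpha_1(h_{\alpha_j})\ge0$ for all $j$, since otherwise (a) would shorten the sum. Thus $\alpha_1(Y)\ge\alpha_1(h_{\alpha_1})=2$, contradicting $\rho(Y)<2$. Hence $Y=0$. ∎

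**Lemma 2.2.** *If $\rho(Z_k)\le r<\pi/2$ and $\epsilon(Z_k)\to y$ in $G^{\mathbb C}$, then $y\in V$.*

**Proof.** By (b) and the compactness of $U$, after passing to a subsequence and replacing $y$ by a conjugate, we may assume that $Z_k\in A_k+\mathfrak n$, with $A_k\in\mathfrak t$. Then $\rho(A_k)=\rho(Z_k)\le r$ and $\epsilon(Z_k)\in\epsilon(A_k)N$. So $y\in tN$, where $t=\lim\epsilon(A_k)\in T$.

For each root $\alpha$, the real part of $\alpha(A_k)$ is bounded. So is the imaginary part, because $e^{4i\alpha(A_k)}$ has a non-zero limit. Hence a subsequence of $(A_k)$ converges in $W$, and $t\in V$.

Choose $C\in\mathfrak t$ on which all roots of $\mathfrak n$ are negative. Then $\exp(sC)\,y\exp(-sC)\to t$ as $s\to+\infty$. Since $V$ is open and invariant under conjugation, $y\in V$. ∎

## 3. The inverse of the polar map.

**Lemma 3.1.** *The map $\iota\colon G\times_H\mathfrak q\to M\times\mathfrak g^{\mathbb C}$, $[g,X]\mapsto(g\cdot o,\,Ad_gX)$, is a closed embedding.*

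**Proof.** The involution induced by $\sigma$ on $M$ has as fixed set a closed submanifold $M^\sigma$. At $z\in M^\sigma$, the surjection $\mathfrak g^{\mathbb C}\to T_zM$ given by the action commutes with $\sigma$, so it maps $\mathfrak g$ onto $T_zM^\sigma$. Thus all $G$-orbits in $M^\sigma$ are open in it, and therefore closed. In particular $G\cdot o\cong G/H$ is a closed submanifold of $M$. Finally, $\iota$ identifies $G\times_H\mathfrak q$ with a vector subbundle of $(G\cdot o)\times\mathfrak g^{\mathbb C}$. ∎

Define $Q,\eta\colon M\to G^{\mathbb C}$ by
$$Q(x\cdot o)=x\,\tau(x)^{-1},\qquad \eta(z)=Q(z)\,\sigma(Q(z))^{-1}.$$
For $z=\phi[g,X]$ we have $Q(z)=g\exp(2iX)\tau(g)^{-1}$ and $\sigma(Q(z))=g\exp(-2iX)\tau(g)^{-1}$. Hence
$$\eta(\phi[g,X])=\epsilon(Ad_gX).\tag{3.1}$$
On the open set $\eta^{-1}(V)$, Lemma 2.1 allows us to define the smooth maps
$$\mu(z)=(\epsilon|W)^{-1}(\eta(z)),\qquad \Psi(z)=\big(\exp(-i\mu(z))\cdot z,\ \mu(z)\big).$$

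**Proposition 3.2.** *Let $G/H$ have arbitrary rank.*

(i) *The polar map is a diffeomorphism of $\Omega_*$ onto an open set $D_*\subset M$, with inverse $\iota^{-1}\circ\Psi$.*

(ii) *For $r<\pi/2$, the set $F_r=\{\phi[g,X]:\rho(X)\le r\}$ is closed in $M$.*

**Proof.** (i) Let $z=\phi[g,X]$, with $[g,X]\in\Omega_*$. By (3.1), $\mu(z)=Ad_gX$, and so $\exp(-i\mu(z))\cdot z=g\cdot o$. In other words,
$$\Psi\circ\phi=\iota\quad\text{on }\Omega_* .\tag{3.2}$$
Since $\iota$ is an injective immersion, so is $\phi|\Omega_*$. As $\Omega_*$ and $M$ have the same real dimension, (i) follows.

(ii) Let $z_k=\phi[g_k,X_k]\to z$, with $\rho(X_k)\le r$. By (3.1) and Lemma 2.2, $\eta(z)\in V$. So $\Psi$ is defined and continuous at $z$, and $\iota[g_k,X_k]=\Psi(z_k)$ converges. By Lemma 3.1, $[g_k,X_k]$ converges to a point $[g,X]$. Then $\rho(X)\le r$ and $z=\phi[g,X]$. ∎

## 4. The energy function on $D_*$.

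On $D_*$ the map $\mu$ is $G$-equivariant and takes values in $\mathfrak g$. The energy is the $G$-invariant function
$$E=\tfrac12B(\mu,\mu)\colon D_*\to\mathbb R,\qquad E(\phi[g,X])=\tfrac12B(X,X).$$
The next lemma is a known property of adapted complex structures (see [GS], [LS], and [Sz] for indefinite metrics). We derive it directly from section 3. Formula (4.1) below is the familiar relation between a Kähler potential and a moment map.

**Lemma 4.1.** *The complex Hessian $L(E)$ has signature $(p,q)$ at every point of $D_*$. In particular it defines a $G$-invariant pseudo-Kähler metric.*

**Proof.** For $A\in\mathfrak g^{\mathbb C}$, write $A\cdot z=\frac d{dt}\big|_{0}\exp(tA)\cdot z$. We claim that
$$dE(A\cdot z)=\mathrm{Im}\,B(\mu(z),A).\tag{4.1}$$
By equivariance we may take $z=x\cdot o$, with $x=\exp iX$ and $\mu(z)=X$. Since $d\phi_{[e,X]}$ is onto, $\mathfrak g^{\mathbb C}$ is spanned over $\mathbb R$ by $\mathfrak g$, by the isotropy algebra $Ad_x\mathfrak h^{\mathbb C}$, and by the vectors
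$$A_Y=\tfrac d{dt}\big|_{0}\exp(iX+itY)\,x^{-1}\ \in\ iY+[X,\mathfrak g^{\mathbb C}],\qquad Y\in\mathfrak q.$$
Both sides of (4.1) vanish on $\mathfrak g$. Both vanish on $Ad_x\mathfrak h^{\mathbb C}$, because $X$ is fixed by $Ad_x$ and orthogonal to $\mathfrak h^{\mathbb C}$. On $A_Y$ both are equal to $B(X,Y)$. This proves the claim.

Let $A^*$ be the holomorphic vector field induced by $A$. Applied to $A$ and $iA$, formula (4.1) gives $A^*E=\frac1{2i}B(\mu,A)$. Hence, for every tangent vector $v$ of type $(1,0)$,
$$L(E)(A^*,v)=\bar v(A^*E)=\tfrac1{2i}B(\bar v\mu,A).$$
Suppose that $v$ is in the kernel of $L(E)$. Then $\bar v\mu=0$. Since $\mu$ is $\mathfrak g$-valued, also $v\mu=0$, and so $v\eta=0$. Here we view $G^{\mathbb C}$ as a matrix group. As $\sigma(Q)^{-1}$ is antiholomorphic, $v\eta=(vQ)\,\sigma(Q)^{-1}$, and therefore $vQ=0$. But $Q$ is a holomorphic immersion, because $Q(x\cdot z)=xQ(z)\tau(x)^{-1}$ and $Q(\exp C\cdot o)=\exp 2C$ for $C\in\mathfrak q^{\mathbb C}$. So $v=0$, and $L(E)$ is non-degenerate.

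The signature is thus constant along $G$-orbits and along the paths $\exp(itX)\cdot o$, $0\le t\le1$. It suffices to compute it at $o$. In the chart $C\mapsto\exp C\cdot o$, with $C\in\mathfrak q^{\mathbb C}$ and $\bar C=\sigma(C)$, we have
$$\eta=\exp(2C)\exp(-2\bar C),\qquad \mu=\tfrac1{2i}(C-\bar C)+O(|C|^2).$$
So $L(E)_o$ is the Hermitian form $\frac14B(C,\bar C)$, which has signature $(p,q)$. ∎

## 5. The rank-1 case.

Let $G/H$ have rank one. Choose a non-zero element $A$ of $\mathfrak q\cap\mathfrak p$, or of $i(\mathfrak q\cap\mathfrak k)$ if $p=0$. Then $ad_A$ is semisimple with real eigenvalues. Normalize $A$ by $\rho(A)=\pi/2$, and set $S=\frac12B(A,A)>0$.

**Lemma 5.1.** *For $X\in\mathfrak q$, the eigenvalues of $ad_X$ are all real or all imaginary, and*
$$\rho(X)^2=\frac{\pi^2}{4S}\,\max\{\tfrac12B(X,X),\,0\}.\tag{5.1}$$
*In particular $\Omega=\Omega_*=\{[g,X]:\frac12B(X,X)<S\}$.*

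**Proof.** By (c), the semisimple part of $X$ is conjugate to $tA$ for some $t\in\mathbb C$. So the eigenvalues of $ad_X$, with multiplicities, are those of $t\,ad_A$. The number $\frac12B(X,X)=t^2S$ is real. Hence either $t$ is real and $\rho(X)=|t|\pi/2$, or $t$ is imaginary and $\rho(X)=0$. ∎

The next two propositions make up the main theorem.

**Proposition 5.2.** *If $G/H$ has rank one, the polar map is a diffeomorphism of $\Omega$ onto the open set $D=\phi(\Omega)$. The set $D$ carries the $G$-invariant pseudo-Kähler metric $L(E)$, of signature $(p,q)$.*

**Proof.** Since $\Omega=\Omega_*$, this is Proposition 3.2(i) together with Lemma 4.1. ∎

For $0<s\le S$, set $D_s=\{z\in D:E(z)<s\}$. By Lemma 5.1,
$$D=D_S=\bigcup_{0<s<S}D_s .$$
When $p>0$, that is when $G/H$ is non-compact, $S$ is the supremum of $E$. So the $D_s$ with $s<S$ are the domains of [Ge2], Prop. 5.5.

**Proposition 5.3.** *If $G/H$ has rank one, then $D_s$ is $q$-complete for every $0<s\le S$. Thus $D$ is an increasing union of $q$-complete domains, and is itself $q$-complete.*

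**Proof.** On $D_s$ consider the positive function
$$u=\psi+\frac1{s-E}.$$
For $c>0$, the sublevel set $\{u\le c\}$ is contained in
$$\{\psi\le c\}\ \cap\ \{z\in D:E(z)\le s-1/c\}.$$
The first set is compact. By (5.1), the second is a closed subset of $F_r$ for some $r<\pi/2$, so it is closed in $M$ by Proposition 3.2(ii). The intersection is therefore a compact subset of $D_s$, and $u$ is an exhaustion. Moreover,
$$L(u)=L(\psi)+\frac{L(E)}{(s-E)^2}+\frac{2\,|\partial E|^2}{(s-E)^3}\ \ge\ \frac{L(E)}{(s-E)^2}.$$
By Lemma 4.1, $L(u)$ has at least $p=\dim_{\mathbb C}M-q$ positive eigenvalues at every point. ∎

**Remark 5.4.** In any rank, let $X\in\mathfrak q$ and suppose that $[X,Y]=\frac\pi2Y$ for some non-zero $Y\in\mathfrak g$. Then $[X,\tau Y]=-\frac\pi2\tau Y$. So $Y-\tau Y$ is a non-zero element of $\mathfrak q$, and
$$Ad_{\exp(-iX)}(Y-\tau Y)=-i(Y+\tau Y)\in\mathfrak h^{\mathbb C}.$$
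The one-parameter group generated by $Y-\tau Y$ thus moves $[e,X]$ and fixes $\phi[e,X]$. Hence $\phi$ is neither regular at $[e,X]$ nor injective near it. In rank one this applies to every boundary point of $\Omega$. Since $G$ is connected and $\omega$ is starlike, $\Omega$ is then the component of the zero section in the regular set of $\phi$.

## 6. The higher rank case.

In higher rank $\Omega_*$ can be smaller than $\Omega$, and $\phi$ need not be injective on $\Omega$ ([Ge2], Sect. 6). Proposition 3.2 improves the bound $\rho(X)<\pi/4$ of [Ge2], Prop. 6.2, to $\rho(X)<\pi/2$. By Remark 5.4, the constant $\pi/2$ is optimal whenever $\mathfrak q\cap\mathfrak p\neq0$.

For completeness we note that (3.1) also yields the covering statement of [Ge2], Prop. 6.1. Let $\mathfrak c\subset\mathfrak q$ be a Cartan subspace. Let $\mathfrak c_{rs}$ be the set of $X\in\mathfrak c$ such that $\alpha(X)\notin\frac\pi2\mathbb Z$ for all roots $\alpha$ of $\mathfrak c^{\mathbb C}$ in $\mathfrak g^{\mathbb C}$. Put $\Omega_{\mathfrak c}=\{[g,X]:X\in\mathfrak c_{rs}\}$.

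**Proposition 6.1.** *The map $\phi\colon\Omega_{\mathfrak c}\to\phi(\Omega_{\mathfrak c})$ is a covering.*

**Proof.** For $X\in\mathfrak c_{rs}$ we have $\mathfrak q=\mathfrak c+[\mathfrak h,X]$, so $G\times\mathfrak c_{rs}\to G\times_H\mathfrak q$ is a submersion with open image $\Omega_{\mathfrak c}$. Also $d\epsilon_X$ is invertible, so (3.2) holds near $[e,X]$ if $\mu$ is defined by a local inverse of $\epsilon$. Hence $\phi|\Omega_{\mathfrak c}$ is a local diffeomorphism, and $\Phi(g,X)=\phi[g,X]$ is a submersion on $G\times\mathfrak c_{rs}$.

For $X\in\mathfrak c_{rs}$, the point $z=\Phi(g,X)$ determines $Ad_g\mathfrak c$. Indeed, by (3.1), this is the set of vectors of $\mathfrak g$ which are fixed by $Ad_{\eta(z)}$ and orthogonal to the isotropy algebra of $z$ in $\mathfrak g^{\mathbb C}$. So if $\Phi(g,X)=\Phi(gw,X')$, with $X,X'\in\mathfrak c_{rs}$, then $w$ normalizes $\mathfrak c$. The diffeomorphism
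$$\gamma(a,X+Y)=(aw,\ X'+Ad_w^{-1}Y)$$
of $G\times\mathfrak c$ then satisfies $\Phi\circ\gamma=\Phi$. It preserves $G\times\mathfrak c_{rs}$, since this is the set where the fixed space of $Ad_{\eta\circ\Phi}$ has minimal dimension. Thus any two points of a fibre of $\Phi$ in $G\times\mathfrak c_{rs}$ are related by such a $\gamma$.

Near a given point of $\phi(\Omega_{\mathfrak c})$, choose a section $\xi\colon O\to G\times\mathfrak c_{rs}$ of $\Phi$, with $O$ open and connected. The maps $\gamma\circ\xi$ project to sections of $\phi|\Omega_{\mathfrak c}$, and these pass through all points above $O$. Sections of a local diffeomorphism over a connected set have open images, which are equal or disjoint. So $O$ is evenly covered. ∎
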